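\documentclass[a4paper,11pt,twoside,notitlepage]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}[section]

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Gr}{Gr}

\newcommand{\R}{\mathbb R}
\newcommand{\p}{\partial}
\newcommand{\ol}{\overline}
\newcommand{\Gk}{\Gamma_k}
\newcommand{\II}{\mathrm{II}}
\newcommand{\ii}{\mathsf{i}}
\newcommand{\para}[1]{\vspace{3mm}\noindent\textbf{#1.}}

\title[An energy proof for the $k$-Hessian inverse source problem]{An energy proof of uniqueness in the inverse source problem for $k$-Hessian equations with large boundary data}
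\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $2\le k\le n$. A theorem of Y.-H. Lin states that a smooth positive source in the equation
\[
\sigma_k(D^2u)=f(x),
\]
posed in a smooth uniformly convex domain of $\R^n$, is determined by the Neumann data of the admissible solutions with boundary values $t|P_Ex|^2/2$, where $\dim E=k-1$ and $t$ is large. We give a short proof of this theorem. The difference between the quadratic profile and the solution satisfies a linear equation in divergence form, whose boundary flux is an explicit function of the measurement. We test this equation against a plane wave with frequency in $E$, and one energy inequality shows that the interior term is $O(t^{-k})$. This recovers the Fourier transform of the source, with an explicit error bound for every $t>0$. The proof needs no asymptotic expansion, no Poisson problems on affine sections, and no analysis of glancing points.
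\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The $k$-Hessian operators form a scale that begins with the Laplacian at $k=1$ and ends with the Monge--Amp\`ere operator at $k=n$. Although they are fully nonlinear for $k\ge2$, all of them can be written in divergence form \cite{Reilly}. This fact underlies their variational and potential theory \cite{TW,Wang}, and here we apply it to an inverse problem.

Let $\Sym(n)$ be the space of real symmetric $n\times n$ matrices. For $M\in\Sym(n)$, denote by $\sigma_j(M)$ the elementary symmetric polynomial of degree $j$ in the eigenvalues of $M$, and put
\[
\Gk=\{M\in\Sym(n):\ \sigma_1(M)>0,\ \ldots,\ \sigma_k(M)>0\}.
\]
Functions whose Hessian takes values in $\Gk$ are called $k$-admissible. Suppose that $\Omega\subset\R^n$ is bounded, smooth and uniformly convex, and that $f\in C^\infty(\ol\Omega)$ is positive on $\ol\Omega$. By \cite{CNS}, each $g\in C^\infty(\p\Omega)$ gives rise to exactly one $k$-admissible $u_g\in C^\infty(\ol\Omega)$ with
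\begin{equation}\label{eq:forward}
\begin{cases}
\sigma_k(D^2u_g)=f & \text{in }\Omega,\\
u_g=g & \text{on }\p\Omega.
\end{cases}
\end{equation}
Writing $\nu$ for the outward unit normal, we obtain the Dirichlet-to-Neumann (DN) map
\[
\Lambda_f(g)=\p_\nu u_g|_{\p\Omega}.
\]

\begin{question}[Inverse source problem]\label{Q:IP}
Do two different sources always have different DN maps, and which boundary values suffice to tell them apart?
\end{question}

For $k=1$ the answer is negative, since $f$ and $f+\Delta\chi$ produce the same measurements whenever $\chi\in C_c^\infty(\Omega)$. For $2\le k\le n$, Lin \cite{Lin} gave a positive answer using a finite-dimensional family of boundary values. Our purpose is to prove that result by a simpler method.

\para{Earlier literature}
Many uniqueness results for nonlinear equations are obtained by differentiating the boundary measurements, either once, as in \cite{Isakov93}, or several times, as in \cite{FO,LLLS}, following the ideas of \cite{KLU}. Sources were recovered in this way for semilinear equations in \cite{LL24}, for Monge--Amp\`ere equations in \cite{LL25,UZ1}, and for a class of fully nonlinear equations in the plane in \cite{LLW}.

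C\^arstea and Ghosh \cite{CG} treated the Monge--Amp\`ere equation in every dimension by prescribing large cylindrical boundary values instead. Lin \cite{Lin} introduced the corresponding profiles of rank $k-1$ and settled the whole range $2\le k\le n$. Both proofs construct the second term in the large-data expansion of the solution. This term solves a Poisson problem on each member of a family of parallel $(n-k+1)$-dimensional sections of $\Omega$, and it must be shown to be regular where the sections shrink to a point. In \cite{Lin}, this step uses the Morse lemma with parameters, a formal power series solution, Borel's theorem, and Schauder estimates on shrinking balls. Global and local barriers then justify the expansion and its normal derivative.

The work closest in method to ours is that of Uhlmann and Zimmermann \cite{UZ2} on the case $k=n$. They avoid the expansion by means of an exact integral identity, which they test against functions that become constant along the sections in the limit. This allows them to treat nonnegative $L^1$ sources. Their identity is the change of variables formula for the map $\nabla u$, whose Jacobian is the source, so it is tied to the determinant. We also replace the expansion by an exact identity, but ours is Green's formula for a linear operator and is available for every $k$. We do not consider rough sources.

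\para{Difficulties and ideas of the proof}
Let $P_E$ be the orthogonal projection onto a subspace $E$ of dimension $k-1$, let $\phi_E(x)=|P_Ex|^2/2$, and let $u$ solve \eqref{eq:forward} with boundary value $t\phi_E$. The profile $t\phi_E$ solves the same equation with zero source. Subtracting the two equations, we find that $w=t\phi_E-u$ satisfies
\[
-\Div(A\nabla w)=f\quad\text{in }\Omega,\qquad w=0\quad\text{on }\p\Omega,
\]
where the matrix $A$ is positive semidefinite and divergence free. Green's formula gives
\begin{equation}\label{eq:intro-Green}
\int_\Omega e^{-\ii x\cdot\xi}f\,dx
=-\int_{\p\Omega}e^{-\ii x\cdot\xi}\,A\nabla w\cdot\nu\,dS
+\int_\Omega e^{-\ii x\cdot\xi}\,w\,A\xi\cdot\xi\,dx,
\end{equation}
and the boundary term can be computed from the measurement.

The difficulty is the last term, because $A$ depends on the unknown Hessian of $u$ and the equation degenerates as $t\to\infty$. Our main observation is that no pointwise information on $A$ is required. The maximum principle gives $0\le w\le Ct^{1-k}$, and Euler's identity together with one integration by parts gives
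\[
\int_\Omega w\,A\xi\cdot\xi\,dx\le\frac{k|\xi|^2}{t}\int_\Omega wf\,dx
\qquad\text{for }\xi\in E.
\]
The last term of \eqref{eq:intro-Green} is therefore $O(t^{-k})$ when $\xi\in E$. Since $k\ge2$, every frequency belongs to some $E$.

The individual tools are classical. Green's formula is the usual starting point for linear inverse source problems \cite{Isakov90}. Differentiating a Hessian integral along a segment of admissible functions is a standard way to prove monotonicity \cite{TW,Wang}; see \cite[Lemma 2.5]{DWZ} for a weighted monotonicity statement similar to the one used in Lemma \ref{lem:energy}. The contribution of this paper is to combine that monotonicity with Euler's identity in order to control the interior term of \eqref{eq:intro-Green}.

\para{Mathematical formulations}
Let $\Gr(k-1,n)$ be the set of linear subspaces of $\R^n$ of dimension $k-1$. As above, we associate with $E\in\Gr(k-1,n)$ the function
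\[
\phi_E(x)=\tfrac12|P_Ex|^2,\qquad D^2\phi_E=P_E.
\]
The following answer to Question \ref{Q:IP} is \cite[Theorem 1.1]{Lin}.

\begin{theorem}\label{thm:main}
Suppose that $2\le k\le n$, that $\Omega\subset\R^n$ is a bounded smooth uniformly convex domain, and that $f_1,f_2\in C^\infty(\ol\Omega)$ are bounded below by a constant $c_0>0$. If each $E\in\Gr(k-1,n)$ admits a number $t_E>0$ such that
\begin{equation}\label{eq:DN-equality}
\Lambda_{f_1}(t\phi_E|_{\p\Omega})=\Lambda_{f_2}(t\phi_E|_{\p\Omega})\quad\text{on }\p\Omega
\end{equation}
whenever $t\ge t_E$, then $f_1=f_2$ in $\Omega$.
\end{theorem}

We deduce the theorem from a reconstruction formula, for which we need some notation. At a point of $\p\Omega$, let $M^{\tan}$ be the restriction of the bilinear form $M\in\Sym(n)$ to the tangent space $\nu^\perp$, and let $\II(\tau,\tau')=D_\tau\nu\cdot\tau'$ be the second fundamental form. We regard both as symmetric $(n-1)\times(n-1)$ matrices in an orthonormal basis of $\nu^\perp$. Define two functions on $\p\Omega$ by
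\begin{equation}\label{eq:B-def}
h_{t,E}^f=\Lambda_f(t\phi_E|_{\p\Omega})-t\p_\nu\phi_E,
\qquad
B_{t,E}^f=\int_0^{h_{t,E}^f}\sigma_{k-1}\big(tP_E^{\tan}+r\,\II\big)\,dr.
\end{equation}
Thus $B_{t,E}^f$ is a polynomial in the single measurement $\Lambda_f(t\phi_E|_{\p\Omega})$, and its coefficients depend only on $\Omega$, $E$ and $t$. Finally, put $R=\max_{x\in\ol\Omega}|x|$, let $F$ be the extension of $f$ by zero to $\R^n$, and write $\widehat F(\xi)=\int_\Omega e^{-\ii x\cdot\xi}f\,dx$.

\begin{proposition}[Reconstruction formula]\label{prop:reconstruction}
Let $k$ and $\Omega$ be as in Theorem \ref{thm:main}, and let $f\in C^\infty(\ol\Omega)$ be positive on $\ol\Omega$. For all $E\in\Gr(k-1,n)$, $\xi\in E$ and $t>0$,
\begin{equation}\label{eq:reconstruction}
\bigg|\widehat F(\xi)-\int_{\p\Omega}e^{-\ii x\cdot\xi}B_{t,E}^f\,dS\bigg|
\le\frac{kR^2}{2}\,\|f\|_{L^\infty(\Omega)}\|f\|_{L^1(\Omega)}\,\frac{|\xi|^2}{t^{k}}.
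\end{equation}
In particular, the boundary integral converges to $\widehat F(\xi)$ as $t\to\infty$.
\end{proposition}

\para{Organization of the paper}
Section \ref{sec:forward} states the classical facts on which we rely. In Section \ref{sec:estimates} we derive the linear equation for $w$ and prove the two estimates. In Section \ref{sec:recovery} we compute the boundary flux and prove Proposition \ref{prop:reconstruction} and Theorem \ref{thm:main}.

\section{The forward problem and the Newton tensor}\label{sec:forward}

The theorem of Caffarelli, Nirenberg and Spruck is used only to provide the solutions that define the DN map.

\begin{proposition}[\cite{CNS}]\label{prop:CNS}
Suppose that $2\le k\le n$, that $\Omega\subset\R^n$ is bounded, smooth and uniformly convex, that $f\in C^\infty(\ol\Omega)$ is positive on $\ol\Omega$, and that $g\in C^\infty(\p\Omega)$. Then exactly one $k$-admissible function in $C^\infty(\ol\Omega)$ solves \eqref{eq:forward}.
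\end{proposition}

For $M,N\in\Sym(n)$ we write $M:N=\tr(MN)$, and $M\ge0$ means that $M$ is positive semidefinite. Recall that $M:N\ge0$ if $M\ge0$ and $N\ge0$. The Newton tensor $T(M)\in\Sym(n)$ is the gradient of the polynomial $\sigma_k$ at $M$:
\[
\frac{d}{ds}\Big|_{s=0}\sigma_k(M+sH)=T(M):H\qquad\text{for all }H\in\Sym(n).
\]
We need four of its standard properties.

\begin{lemma}\label{lem:newton}
Let $2\le k\le n$.
\begin{enumerate}[\rm(i)]
\item\label{it:cone} The closure $\ol{\Gk}$ is convex and contains all positive semidefinite matrices, and $T(M)\ge0$ for $M\in\ol{\Gk}$.
\item\label{it:euler} $T(M):M=k\sigma_k(M)$ for all $M\in\Sym(n)$.
\item\label{it:normal} If $M\in\Sym(n)$, $|\nu|=1$, and $M^{\tan}$ is the restriction of the form $M$ to $\nu^\perp$, then $T(M)\nu\cdot\nu=\sigma_{k-1}(M^{\tan})$.
\item\label{it:div} If $v\in C^3$, the rows of $T(D^2v)$ are divergence free. Hence $\Div(T(D^2v)\nabla\psi)=T(D^2v):D^2\psi$ for all $\psi\in C^2$.
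\end{enumerate}
\end{lemma}

\begin{proof}
By G\aa rding's theory \cite{Garding} (see also \cite{CNS} and \cite[Section 2]{Wang}), the set $\Gk$ is a convex cone containing the positive definite matrices, and $T$ is positive definite on it. Taking closures gives \ref{it:cone}. Part \ref{it:euler} is Euler's identity for a homogeneous polynomial of degree $k$.

For the other two parts, write $\sigma_k(M)=\sum_{|S|=k}\det M_S$, where $M_S$ is the principal submatrix indexed by $S\subset\{1,\ldots,n\}$. Then $T(M)$ is the sum of the cofactor matrices of the $M_S$, each padded with zeros to size $n\times n$. Its $(n,n)$ entry is the sum of the principal minors of order $k-1$ that omit the index $n$. This is \ref{it:normal} for $\nu=e_n$, and the general case follows from the orthogonal invariance of $\sigma_k$. If $M=D^2v$, then $M_S$ is the Jacobian matrix of $(\p_iv)_{i\in S}$ with respect to $(x_i)_{i\in S}$. By Piola's identity, the cofactor matrix of a Jacobian matrix has divergence free rows. Summing over $S$ gives \ref{it:div}, which goes back to \cite{Reilly}.
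\end{proof}

\section{Large rank \texorpdfstring{$k-1$}{k-1} estimates}\label{sec:estimates}

Let $k$, $\Omega$ and $f$ be as in Proposition \ref{prop:CNS}. Fix $E\in\Gr(k-1,n)$ and $t>0$, and let $u$ be the admissible solution of \eqref{eq:forward} with $g=t\phi_E|_{\p\Omega}$. For $0\le s\le1$, set
\begin{equation}\label{eq:setup}
w=t\phi_E-u,\qquad u_s=t\phi_E-sw,\qquad T_s=T(D^2u_s),\qquad A=\int_0^1T_s\,ds.
\end{equation}
These are smooth on $\ol\Omega$, and $w=0$ on $\p\Omega$. Since $D^2u_s=(1-s)tP_E+sD^2u$, Lemma \ref{lem:newton}\ref{it:cone} shows that $T_s\ge0$, and hence $A\ge0$. By the chain rule and Lemma \ref{lem:newton}\ref{it:div},
\begin{equation}\label{eq:derivative}
\p_s\,\sigma_k(D^2u_s)=-T_s:D^2w=-\Div(T_s\nabla w).
\end{equation}
We have $\sigma_k(D^2u_1)=f$, while $\sigma_k(D^2u_0)=0$ because $P_E$ has rank $k-1$. Integrating \eqref{eq:derivative} over $0\le s\le 1$ therefore yields the linear equation
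\begin{equation}\label{eq:linear}
f=-A:D^2w=-\Div(A\nabla w)\quad\text{in }\Omega.
\end{equation}

\begin{lemma}\label{lem:sup}
We have $0\le w\le\frac12R^2\|f\|_{L^\infty(\Omega)}\,t^{1-k}$ on $\ol\Omega$.
\end{lemma}

\begin{proof}
At an interior minimum of $w$ we would have $D^2w\ge0$, and then $f\le0$ by \eqref{eq:linear}. So the minimum is attained on $\p\Omega$, and $w\ge0$.

Take any $a>t^{1-k}\|f\|_{L^\infty(\Omega)}$. At an interior maximum of $w+a|x|^2/2$ we would have
\[
D^2u=tP_E-D^2w\ge tP_E+aI.
\]
By the min-max principle, all eigenvalues of $D^2u$ at this point would be at least $a$, and $k-1$ of them would be at least $t$. This would give $f=\sigma_k(D^2u)\ge t^{k-1}a>\|f\|_{L^\infty(\Omega)}$, which is impossible. So the maximum is attained on $\p\Omega$, and $w\le aR^2/2$. Now let $a$ decrease to $t^{1-k}\|f\|_{L^\infty(\Omega)}$.
\end{proof}

The next lemma is the main step. It shows that $A$ is small in the directions of $E$, on average with respect to the weight $w$.

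\begin{lemma}[Energy inequality]\label{lem:energy}
We have
\begin{equation}\label{eq:energy}
\int_\Omega w\,(A:P_E)\,dx\le\frac kt\int_\Omega wf\,dx.
\end{equation}
\end{lemma}

\begin{proof}
Let $J(s)=\int_\Omega w\,\sigma_k(D^2u_s)\,dx$. Using \eqref{eq:derivative} and integrating by parts, with $w=0$ on $\p\Omega$, we get
\[
J'(s)=-\int_\Omega w\,(T_s:D^2w)\,dx=\int_\Omega T_s\nabla w\cdot\nabla w\,dx\ge0.
\]
In particular, $J(s)\le J(1)=\int_\Omega wf\,dx$. Since $tP_E=D^2u_s+sD^2w$, Lemma \ref{lem:newton}\ref{it:euler} gives
\[
t\,T_s:P_E=k\sigma_k(D^2u_s)+s\,T_s:D^2w.
\]
Multiplying by $w$ and integrating over $\Omega$, we obtain
\[
t\int_\Omega w\,(T_s:P_E)\,dx=kJ(s)-sJ'(s)\le kJ(1).
\]
Integration over $0\le s\le1$ proves \eqref{eq:energy}.
\end{proof}

\section{Recovery of the source}\label{sec:recovery}

We keep the notation \eqref{eq:setup}. The matrix $A$ is unknown, but the flux of $w$ through the boundary is the measured quantity defined in \eqref{eq:B-def}.

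\begin{lemma}\label{lem:flux}
On $\p\Omega$, we have $-A\nabla w\cdot\nu=B_{t,E}^f$.
\end{lemma}

\begin{proof}
Write $h=h_{t,E}^f=-\p_\nu w$. Since $w$ vanishes on $\p\Omega$, we have $\nabla w=-h\nu$ there. Differentiate this identity along a tangent vector $\tau$, and take the inner product with a tangent vector $\tau'$. The result is $D^2w\,\tau\cdot\tau'=-h\,\II(\tau,\tau')$, so that
\[
(D^2u_s)^{\tan}=tP_E^{\tan}+sh\,\II.
\]
By Lemma \ref{lem:newton}\ref{it:normal},
\[
-A\nabla w\cdot\nu=h\int_0^1T_s\nu\cdot\nu\,ds
=h\int_0^1\sigma_{k-1}\big(tP_E^{\tan}+sh\,\II\big)\,ds=B_{t,E}^f.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:reconstruction}]
Let $\xi\in E$ and $\psi(x)=e^{-\ii x\cdot\xi}$. Lemma \ref{lem:newton}\ref{it:div}, integrated in $s$, gives $\Div(A\nabla\psi)=A:D^2\psi=-\psi\,A\xi\cdot\xi$. Together with \eqref{eq:linear} and the symmetry of $A$, this implies
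\[
\Div\big(wA\nabla\psi-\psi A\nabla w\big)=\psi f-\psi\,w\,A\xi\cdot\xi.
\]
We integrate over $\Omega$. Since $w=0$ on $\p\Omega$, the divergence theorem and Lemma \ref{lem:flux} give the exact identity
\begin{equation}\label{eq:Green}
\widehat F(\xi)-\int_{\p\Omega}\psi\,B_{t,E}^f\,dS=\int_\Omega\psi\,w\,A\xi\cdot\xi\,dx.
\end{equation}
As $\xi\in E$, the matrix $|\xi|^2P_E-\xi\otimes\xi$ is positive semidefinite, and so $0\le A\xi\cdot\xi\le|\xi|^2A:P_E$. Moreover, $|\psi|=1$ and $w\ge0$. By Lemmas \ref{lem:energy} and \ref{lem:sup}, the modulus of the right-hand side of \eqref{eq:Green} is at most
\[
|\xi|^2\int_\Omega w\,(A:P_E)\,dx
\le\frac{k|\xi|^2}{t}\int_\Omega wf\,dx
\le\frac{kR^2}{2}\,\|f\|_{L^\infty(\Omega)}\|f\|_{L^1(\Omega)}\,\frac{|\xi|^2}{t^k}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $F_1,F_2\in L^1(\R^n)$ be the zero extensions of $f_1,f_2$, and fix $\xi\in\R^n$. Since $k-1\ge1$, some $E\in\Gr(k-1,n)$ contains $\xi$. By \eqref{eq:DN-equality} and \eqref{eq:B-def}, we have $B_{t,E}^{f_1}=B_{t,E}^{f_2}$ for $t\ge t_E$. Applying \eqref{eq:reconstruction} to both sources, we find
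\[
\big|\widehat F_1(\xi)-\widehat F_2(\xi)\big|\le C|\xi|^2t^{-k}\qquad\text{for }t\ge t_E,
\]
with $C$ independent of $t$. Letting $t\to\infty$ gives $\widehat F_1(\xi)=\widehat F_2(\xi)$. As $\xi$ was arbitrary, $F_1=F_2$ almost everywhere, and by continuity $f_1=f_2$ in $\Omega$.
\end{proof}

\begin{remark}[Hypotheses used in the proof]
For each $E$, the equality \eqref{eq:DN-equality} is needed only along one sequence $t\to\infty$, as was observed for $k=n$ in \cite{UZ2}. The convexity of $\Omega$ enters only through Proposition \ref{prop:CNS}. The rest of the argument holds in any bounded smooth domain, provided that the admissible solutions in question exist and belong to $C^3(\ol\Omega)$.
\end{remark}

\begin{remark}[Relation to affine sections]
By Fubini's theorem, the restriction of $\widehat F$ to $E$ is the Fourier transform of the function $E\ni y\mapsto\int_{y+E^\perp}F$. Thus Proposition \ref{prop:reconstruction} extracts from each ray $t\phi_E$ the same information about $f$ as the section integrals of \cite{Lin}. That paper also obtains pointwise asymptotics of the DN map and the smoothness of the sectionwise correction. These finer results are neither used nor reproved here.
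\end{remark}

\end{document}
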